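\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\blk}{\mathsf{\Delta}}
\newcommand{\net}{\mathsf{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bR}{\mathbf{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title{On the homology of graph braid groups in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

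\begin{abstract}
We give an exact formula for the Betti numbers of the unordered configuration spaces of an arbitrary graph, in all degrees, for any number of particles, and over any field, in terms of polynomials attached to its biconnected subgraphs. The known Euler characteristic and asymptotic formulas are special cases. We calculate these polynomials for all graphs with no $\mathsf{K}_4$ minor and show that the integral homology is torsion-free in this case. We give examples showing that this result is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Write $B_k(\graf)$ for the $k$th unordered configuration space of a graph $\graf$, and set $B(\graf)=\bigsqcup_{k\geq0}B_k(\graf)$. Two parts of the homology of these spaces, or equivalently of the graph braid groups, are known for every graph. Ko--Park calculated the first homology by decomposing $\graf$ along cuts of one and two vertices \cite{KP}, and An--Drummond-Cole--Knudsen calculated the leading term of each Betti number as $k\to\infty$ \cite{ADK22}.

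Much less is known in between. An--Knudsen found generators for the second homology when $\graf$ is planar, and they asked whether it has a combinatorial description like that of Ko--Park and what happens in higher degrees \cite[\S1.1]{AK}. Complete calculations have been limited to special families: trees \cite{Ramos}, wheels and some complete bipartite graphs \cite{MS}, trees with loops attached \cite{AnKim}, and a list of small graphs \cite{DC}. Any general answer must depend on the coefficients, since An has shown that torsion of every order occurs \cite{An}.

This paper is concerned with all degrees and all $k$ at once. Fixing a field $\F$, we study the series
\[P(\graf)=\sum_{i,k\geq0}\dim H_i(B_k(\graf);\F)\,q^it^k.\]
Given a set $W$ of vertices, we write $\graf-W$ for the subgraph induced by the remaining vertices, and $\graf_W$ for the graph obtained by replacing each $w\in W$ with one leaf for each of its $d(w)$ half-edges. The number of components is denoted $b_0$.

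\begin{theorem}\label{thm:blocks}
To each block $\blk$ there is attached a polynomial $c(\blk)\in\Z[q,t]$, depending only on $\blk$ and $\F$ and equal to $1$ at $q=0$, such that every graph $\graf$ satisfies
\[P(\graf)=\sum_{W\subseteq V}\frac{(1+q)^{b_0(\graf-W)}}{(1-t)^{b_0(\graf_W)}}\prod_{w\in W}q\bigl((d(w)-1)t-1\bigr)\prod_{\blk}c(\blk),\]
where $\blk$ ranges over the blocks of $\graf-W$.
\end{theorem}

We call $c(\blk)$ the \emph{core} of $\blk$. A self-loop has core $1$ and a bridge has core $1+q$. The formula determines the cores recursively, so its content is that they are polynomials and do not depend on how $\blk$ sits in $\graf$. At $q=-1$ only $W=V$ contributes, and we obtain Gal's formula for the Euler characteristic \cite{Gal}. The pole of highest order at $t=1$ gives the main theorem of \cite{ADK22}, and the other poles give the lower order terms (Corollary \ref{cor:asymptotic}). In particular, for large $k$, the second Betti number of every connected graph is given by an explicit formula up to an additive constant (Corollary \ref{cor:second}).

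Our second result calculates the cores of all graphs with no $\mathsf{K}_4$ minor, that is, of treewidth at most $2$. This class includes the cacti and the outerplanar graphs, with arbitrary multiple edges and self-loops. Its blocks, other than self-loops, are built from single edges by series composition $\bullet$ and parallel composition $\parallel$.

Consider the $\Q(q,t)$-vector space with basis $O,I,L,M,\Lambda,K$ and the linear functional
\begin{equation}\label{eq:epsilon}
\begin{array}{c|cccccc}
&O&I&L&M&\Lambda&K\\\hline
\varepsilon&\frac{1+q}{1-t}&1+q&-q&1&q&\frac{1+qt}{1-t}
\end{array}
\end{equation}
Define two commutative bilinear operations by $O\bullet X=\varepsilon(X)O$, by $O\parallel X=X$, and by the following tables.
{\small
\begin{equation}\label{eq:series}
\begin{array}{c|ccccc}
\bullet&I&L&M&\Lambda&K\\\hline
I&I+q(1-t)O&-q(1-t)O&I&q(1-t)O&(1+qt)O\\
L&&q\Lambda&L&qK-qO&L-qtO\\
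M&&&M&\Lambda&K\\
\Lambda&&&&L+q(1-t)O&\Lambda+qtO\\
K&&&&&K+\frac{t(1+qt)}{1-t}O
\end{array}
\end{equation}
\begin{equation}\label{eq:parallel}
\begin{array}{c|ccccc}
\parallel&I&L&M&\Lambda&K\\\hline
I&I+tL&L+qtM&M&\Lambda+tL&M+t\Lambda\\
L&&qM&0&L+qtM&tL\\
M&&&0&M&tM\\
\Lambda&&&&\Lambda+tL&M+t\Lambda\\
K&&&&&tK+tM
\end{array}
\end{equation}}

\begin{theorem}\label{thm:sp}
Let $\blk$ be a block built from single edges by series and parallel composition, and let $\langle\blk\rangle$ be the vector built from copies of $I$ by the same operations. Over every field, $c(\blk)=\varepsilon\langle\blk\rangle$. Consequently, if $\graf$ has no $\mathsf{K}_4$ minor, then every group $H_i(B_k(\graf);\Z)$ is free Abelian, with rank given by Theorem \ref{thm:blocks} and the tables above.
\end{theorem}

The hypothesis cannot be relaxed within the classes of graphs closed under minors and $2$-sums.

\begin{theorem}\label{thm:sharp}
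For every $j\geq2$, there is a planar graph $\graf$, obtained from minors of $\mathsf{K}_4$ by $2$-sums, such that $H_{2j-1}(B_{3j-1}(\graf);\Z)$ has an element of order $j$. Thus, the graphs in a class closed under minors and $2$-sums all have torsion-free homology if and only if the class omits $\mathsf{K}_4$.
\end{theorem}

\subsection{Questions} We calculate groups rather than generators, and we do not calculate the cores of blocks with a $\mathsf{K}_4$ minor. The following problems remain.
\begin{enumerate}
\item \emph{Bases}. Can the ranks of Theorem \ref{thm:sp} be realized by an explicit basis of cycles?
\item \emph{The constant term}. What is the coefficient of $q^2$ in the core of an arbitrary planar block? An answer would complete the calculation of the second Betti number for planar graphs.
\item \emph{General cuts}. Is there a rule for arbitrary $2$-sums? Theorem \ref{thm:sharp} suggests that it must involve the characteristic of $\F$.
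\end{enumerate}

\subsection{Strategy and outline} Exploding a vertex gives a long exact sequence \cite{ADK19,ADK20}, whose connecting map is usually hard to control. We change coordinates so that only the cokernel of this map is recorded, doing so at every vertex simultaneously. The resulting invariant is multiplicative at cut vertices and is essentially a polynomial, and inverting the change of coordinates gives Theorem \ref{thm:blocks}. The invariant also ignores most of the structure of a subgraph attached at two vertices. For a series-parallel subgraph, what remains is a combination of six standard complexes, which gives Theorem \ref{thm:sp}.

Our treatment of cut vertices extends the decomposition along bridges of \cite[Prop.~5.22]{ADK19} and \cite{AnKim}; formulas for attaching a tail or a self-loop appear in \cite{An}. The composition rules are modelled on those for the Tutte polynomial \cite{Bry}, where two states suffice. The torsion in Theorem \ref{thm:sharp} comes from subset inclusion matrices, as does the torsion found in \cite{An} for complete bipartite graphs.

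Section \ref{sec:prelim} contains background, and Section \ref{sec:cores} proves Theorem \ref{thm:blocks} and its corollaries. Section \ref{sec:labels} introduces the six complexes, Section \ref{sec:composition} proves Theorem \ref{thm:sp}, and Section \ref{sec:examples} gives examples and proves Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix conventions and recall the chain complex used throughout.

\subsection{Conventions on graphs}

Graphs are finite and may have self-loops and multiple edges. Those whose configuration spaces we consider have no isolated vertices. We write $V$ and $E$ for the sets of vertices and edges, $H(v)$ for the set of half-edges at $v$, and $d(v)=|H(v)|$. A vertex is \emph{essential} if $d(v)\geq3$.

A \emph{block} is a connected graph with at least one edge that is not the union of two subgraphs, each with an edge, meeting in a single vertex. Thus, a block is a self-loop, a single edge, or a biconnected graph without self-loops. The blocks of a graph are the maximal subgraphs of this kind.

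A \emph{network} is a graph with two distinct distinguished vertices $x$ and $y$, its \emph{terminals}. The series composite $\net\bullet\net'$ identifies the second terminal of $\net$ with the first of $\net'$, and the parallel composite $\net\parallel\net'$ identifies both pairs of terminals. By Duffin's theorem \cite{Duffin}, a block with no $\mathsf{K}_4$ minor is either a self-loop or is obtained from single edges by these two operations.

\subsection{The \'Swi\k{a}tkowski complex}

Complexes are bigraded by degree and \emph{weight} and are finite dimensional in each weight. We write $P(C)$ for the Hilbert series of $H_*(C)$, with $q$ recording degree and $t$ weight, and $q^it^kC$ for the corresponding shift of $C$. The \emph{\'Swi\k{a}tkowski complex} is
\[S(\graf)=\F[E]\otimes\bigotimes_{v\in V}S(v),\qquad S(v)=\F\langle\varnothing,\,v,\,h\in H(v)\rangle,\]
where $|\varnothing|=(0,0)$, $|v|=|e|=(0,1)$, and $|h|=(1,1)$. The differential is $\partial h=e(h)-v$, where $e(h)$ is the edge containing $h$.

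\begin{theorem}[{\cite[Thm.~2.10]{ADK20}, after \cite{Sw}}]
There is an isomorphism of bigraded $\F[E]$-modules $H_*(B(\graf);\F)\cong H_*(S(\graf))$. The same holds over $\Z$.
\end{theorem}

\subsection{Reduction and explosion}\label{sec:explosion}

We call a vertex $v$ \emph{full} if we use the factor $S(v)$, \emph{vacant} if we use the subspace $\F\langle\varnothing\rangle$, and \emph{occupied} if we use the quotient $S(v)/\F\langle\varnothing\rangle$. A \emph{mode} $\mu$ makes one of these three choices at each vertex and determines a subquotient complex $S^\mu(\graf)$. Fixing the choices away from $v$, we obtain an exact sequence
\begin{equation}\label{eq:ses}
0\to C\to S\to U\to0,
\end{equation}
in which $v$ is vacant, full, and occupied, respectively.

The \emph{reduced} complex replaces $S(v)$ by the span of $\varnothing$ and the differences of half-edges. This does not change the homology in any mode. After reduction, making $v$ vacant is the same as replacing $\graf$ by $\graf_v$. Moreover, $U$ is a sum of $d(v)-1$ copies of $qtC$, and the connecting map $\delta$ of \eqref{eq:ses} is multiplication by the differences of the edges at $v$. This is the vertex explosion sequence of \cite[Prop.~2.3]{ADK20}.

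\begin{lemma}\label{lem:image}
Let $\Img_v\cong\operatorname{coker}\delta$ be the image of $H_*(C)\to H_*(S)$. Then
\[P(S)+qP(C)-P(U)=(1+q)P(\Img_v),\]
and $\Img_v$ is free over $\F[e]$ for every edge $e$.
\end{lemma}
\begin{proof}
By exactness, $P(S)=P(\Img_v)+P(\ker\delta)$ and $P(U)=P(\ker\delta)+q(P(C)-P(\Img_v))$, which gives the formula. The reduced complex is extended from the subring generated by differences of edges, so $H_*(S)$ is free over $\F[e]$. The same therefore holds for its graded submodule $\Img_v$.
\end{proof}

\section{Cores}\label{sec:cores}

In this section, we define the core, prove Theorem \ref{thm:blocks}, and draw some consequences.

\subsection{The transform}

Write $\mathrm{vac}(\mu)$ and $\mathrm{occ}(\mu)$ for the numbers of vacant and occupied vertices in the mode $\mu$.

\begin{definition}
The \emph{transform} of $\graf$ is
\[J(\graf)=\sum_\mu q^{\mathrm{vac}(\mu)}(-1)^{\mathrm{occ}(\mu)}P(S^\mu(\graf)).\]
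If $\graf$ is connected, its \emph{core} is $c(\graf)=\frac{1-t}{1+q}J(\graf)$.
\end{definition}

The transform is multiplicative under disjoint union. By the description of $C$ and $U$ in Section \ref{sec:explosion}, we have
\begin{equation}\label{eq:transform}
J(\graf)=\sum_{W\subseteq V}P(\graf_W)\prod_{w\in W}\kappa_w,\qquad\kappa_w=q\bigl(1-(d(w)-1)t\bigr).
\end{equation}
Exploding a leaf changes nothing, so each leaf contributes a factor of $1+q$. An interval has $P=1/(1-t)$ and a circle has $P=(1+qt)/(1-t)$. Hence a single edge has core $1+q$ and a self-loop has core $1$.

\begin{lemma}\label{lem:wedge}
If $\graf$ and $\graf'$ meet in a single vertex $v$, then
\[J(\graf\cup\graf')=\frac{1-t}{1+q}J(\graf)J(\graf').\]
In particular, the core of a connected graph is the product of the cores of its blocks.
\end{lemma}
\begin{proof}
Fix the mode away from $v$, and consider the reduced sequences \eqref{eq:ses} for $\graf$ and $\graf'$. Choose a half-edge at $v$ in each graph, with edge variables $a$ and $a'$, and let $\eta$ be the difference of these half-edges. In the union, the vacant complex is $C\otimes C'$ and the occupied complex is
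\[(U\otimes C')\oplus(C\otimes U')\oplus\eta\,(C\otimes C').\]
The connecting map has components $\delta\otimes1$, $1\otimes\delta'$, and $a-a'$, so its cokernel is $(\Img_v\otimes\Img'_v)/(a-a')$. Since $\Img_v$ is free over $\F[a]$, this cokernel has Hilbert series $(1-t)P(\Img_v)P(\Img_v')$. Apply Lemma \ref{lem:image} to all three graphs and sum over the modes away from $v$.
\end{proof}

\begin{lemma}\label{lem:polynomial}
The core of a connected graph lies in $\Z[q,t]$ and equals $1$ at $q=0$.
\end{lemma}
\begin{proof}
For each vertex $v$, consider the three consecutive terms
\[H_*(S)\to H_*(U)\xrightarrow{\delta}qH_*(C)\]
of the long exact sequence. On reduced complexes, both maps are induced by maps of the tensor factor at $v$, so the maps belonging to different vertices commute up to the Koszul sign. The modules $q^{\mathrm{vac}(\mu)}H_*(S^\mu(\graf))$ therefore form a multicomplex of finitely generated bigraded $\F[E]$-modules, with one direction for each vertex. Its total complex $\mathcal{T}$ has Euler characteristic $J(\graf)$.

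The homology in the direction of $v$ consists of copies of the modules $\Img_v$. These are annihilated by the ideal $\fa_v$ generated by the differences of the edges at $v$. By the spectral sequence of a bounded double complex, a power of $\fa_v$ annihilates the homology of $\mathcal{T}$. Since $\graf$ is connected, the ideals $\fa_v$ together generate the ideal of all differences of edges. Thus, the homology of $\mathcal{T}$ is finitely generated over $\F[e]$ for any one edge $e$, and $(1-t)J(\graf)\in\Z[q,t]$.

This polynomial vanishes at $q=-1$ by Lemma \ref{lem:image}, so it is divisible by $1+q$. At $q=0$, only $W=\varnothing$ contributes to \eqref{eq:transform}, giving $J(\graf)=1/(1-t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Fix $W\subseteq V$, and let $m_1$ and $m_2$ be the numbers of edges with exactly one end and with both ends in $W$. The graph $\graf_W$ has $m_1+2m_2$ new leaves, so \eqref{eq:transform} gives
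\[\frac{J(\graf_W)}{(1+q)^{m_1+2m_2}}=\sum_{W'\subseteq V\setminus W}P(\graf_{W\cup W'})\prod_{w\in W'}\kappa_w.\]
Multiply by $\prod_{w\in W}(-\kappa_w)$ and sum over $W$. By inclusion and exclusion, the right side sums to $P(\graf)$.

To evaluate the left side, note that the blocks of $\graf_W$ are those of $\graf-W$ together with $m_1+m_2$ bridges, and that $b_0(\graf_W)=b_0(\graf-W)+m_2$. By Lemma \ref{lem:wedge}, we have
\[\frac{J(\graf_W)}{(1+q)^{m_1+2m_2}}=\frac{(1+q)^{b_0(\graf-W)}}{(1-t)^{b_0(\graf_W)}}\prod_{\blk}c(\blk),\]
where $\blk$ ranges over the blocks of $\graf-W$. Lemma \ref{lem:polynomial} completes the proof.
\end{proof}

\subsection{Consequences}

Let $r_i$ denote the maximum of $b_0(\graf_W)$ over sets $W$ of $i$ essential vertices. The case $j=0$ of the following result is \cite[Thm.~1.1]{ADK22}.

\begin{corollary}\label{cor:asymptotic}
Let $\graf$ be connected, with no bivalent vertices and at least $i\geq1$ essential vertices, and suppose that $r_i\geq2$. For large $k$, the dimension of $H_i(B_k(\graf);\F)$ is a polynomial in $k$ with leading term
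\[\frac{k^{r_i-1}}{(r_i-1)!}\sum_W\prod_{w\in W}(d(w)-2),\]
where $W$ ranges over the sets of $i$ essential vertices with $b_0(\graf_W)=r_i$. For $0\leq j\leq r_i-2$, the coefficient of $k^{r_i-1-j}$ depends on the cores only modulo $q^{j+1}$.
\end{corollary}
\begin{proof}
For $2\leq l\leq i$ we have $r_l>r_{l-1}$. Indeed, given a set of $l-1$ essential vertices, some other essential vertex is joined to it by an edge, and exploding this vertex as well makes that edge a new component.

Now extract the coefficient of $q^i$ in Theorem \ref{thm:blocks}. The term $W=\varnothing$ has at most a simple pole at $t=1$. A nonempty set $W$ of size $i-l$ involves the cores only modulo $q^{l+1}$, and its term has a pole of order at most $r_{i-l}\leq r_i-l$. If $|W|=i$ and $W$ contains a leaf, the order is less than $r_i$. Both claims follow.
\end{proof}

Write $c_1(\blk)$ for the coefficient of $q$ in $c(\blk)$, and set
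\[h(\blk)=\dim H_1(B_2(\blk);\F)-\dim H_1(\blk;\F).\]
For biconnected $\blk$, Ko--Park show that $H_1(B_k(\blk))$ is independent of $k\geq2$, and they express it, and hence $h(\blk)$, in terms of $2$-cuts and triconnected components \cite[Thm.~3.16]{KP}. Comparing coefficients of $q$ in Theorem \ref{thm:blocks} for $\graf=\blk$ gives
\[c_1(\blk)=|V(\blk)|-1-(|E(\blk)|-1)t+h(\blk)t^2.\]
This formula also holds for bridges and self-loops. The coefficient of $q^2$ in Theorem \ref{thm:blocks} now reads as follows.

\begin{corollary}\label{cor:second}
Let $\graf$ be connected. Set $f_v=(d(v)-1)t-1$ and $g_v=b_0(\graf-v)+\sum_\blk c_1(\blk)$, where $\blk$ ranges over the blocks of $\graf-v$. There is a polynomial $p(t)$ such that
\[\sum_k\dim H_2(B_k(\graf);\F)\,t^k=\sum_{\{u,v\}\subseteq V}\frac{f_uf_v}{(1-t)^{b_0(\graf_{\{u,v\}})}}+\sum_{v\in V}\frac{f_vg_v}{(1-t)^{b_0(\graf_v)}}+\frac{p(t)}{1-t},\]
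where the first sum is over pairs of distinct vertices.
\end{corollary}

\begin{corollary}
If $H_*(B(\graf);\Z)$ has $p$-torsion, then so does $H_*(B(\blk);\Z)$ for some biconnected subgraph $\blk$.
\end{corollary}
\begin{proof}
Suppose not. Theorem \ref{thm:blocks} expresses $c(\blk)$ in terms of $P(\blk)$ and the cores of smaller blocks. By induction, every block contained in $\graf$ has the same core over $\F_p$ as over $\Q$. Hence $P(\graf)$ is the same over both fields, and there is no $p$-torsion.
\end{proof}

\section{Labelled graphs}\label{sec:labels}

In this section, we extend the transform to graphs whose edges carry complexes, so that a network may be treated as a single edge. Throughout, $R=\F[a,b]$, with $a$ and $b$ of weight $1$, and $s=a-b$.

\subsection{Labels}

A label records one complex for each set of terminals that a network is permitted to use.

\begin{definition}
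A \emph{label} $X$ is a commutative square of complexes of $R$-modules $X(A)$, indexed covariantly by the subsets $A\subseteq\{x,y\}$. We list these \emph{corners} in the order $X(\varnothing),X(x),X(y),X(xy)$. A \emph{map} of labels is a map of squares of complexes of vector spaces that commutes with $a$ on the corners with $x\notin A$, and with $b$ on the corners with $y\notin A$. It is an \emph{equivalence} if it is a quasi-isomorphism on each corner.
\end{definition}

Maps are deliberately not required to be $R$-linear.

Suppose that each edge $e$ of $\graf$ carries a label $X_e$, with the two ends of $e$ identified with $x$ and $y$. The variable of a half-edge is $a$ or $b$, accordingly. We enlarge $S(v)$ by two generators for each $h\in H(v)$, namely $h^\circ$ in bidegree $(0,0)$ and $h^\dagger$ in bidegree $(1,0)$. If $\sigma$ is a choice of one generator at each vertex, let $A_e(\sigma)$ be the set of ends $h$ of $e$ for which $h^\circ$ is chosen. Define
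\[S(\graf)=\bigoplus_\sigma\;\sigma\otimes\bigotimes_{e\in E}X_e(A_e(\sigma)).\]
The differential is the sum of the internal differentials, the rule $\partial h=(\text{variable of }h)-v$, and the rule $\partial h^\dagger=h^\circ-\varnothing$, in which the first term applies the structure map of the label. Modes, reduction, and the transform $J$ are defined as before.

The variable of an end acts only on corners not containing that end, so a map of labels induces a chain map in every mode. Filtering by $\sigma$ shows that an equivalence induces a quasi-isomorphism.

A label is \emph{based} if it is given by a complex with generators, each having a \emph{support} in $\{x,y\}$ that the differential does not enlarge, so that $X(A)$ is spanned by the generators supported in $A$. For such a label, the generators $h^\circ$ and $h^\dagger$ are a mapping cylinder and may be collapsed. What remains is the usual complex tensored with $X$, subject to the rule that each vertex is used at most once, either by a generator other than $\varnothing$ or by the support of a generator of one label.

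A label is \emph{pure} if it has the form $\F[e]\otimes D$, with $a$ and $b$ both acting as $e$, where $D$ is a based complex of vector spaces.

\begin{definition}
The \emph{standard labels} are
\[O=(R,R,R,R),\qquad K=(sR,R,R,R),\]
in degree $0$ with the inclusions as structure maps, together with the pure labels defined by the following complexes:
\begin{align*}
I&=\langle1\rangle,&L&=\langle1,\ell_x,\ell_y\rangle,&&\partial\ell_x=\partial\ell_y=1,\\
\Lambda&=\langle1,\lambda_{xy}\rangle,\quad\partial\lambda_{xy}=1,&M&=\langle m_x,m_y,m_{xy}\rangle,&&\partial m_{xy}=m_x-m_y.
\end{align*}
Subscripts indicate supports, all generators have weight $0$, and $1$, $m_x$, and $m_y$ have degree $0$.
\end{definition}

An edge labelled $I$ is an ordinary edge, and an edge labelled $O$ is an edge cut in the middle. Each standard label is isomorphic to its reverse. We will use the equivalences
\[M\simeq(0,\F[e],\F[e],\F[e]),\qquad\Lambda\simeq(\F[e],\F[e],\F[e],0).\]

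Each standard label is extended from the subring $\F[s]\subseteq R$. Hence Lemmas \ref{lem:image} and \ref{lem:wedge} hold, with the same proofs, for graphs with standard labels. The only change is that $U$ now also includes the generators $h^\circ$ and $h^\dagger$.

\subsection{Classes}

An \emph{environment} is a graph with standard labels and two distinct marked vertices $x$ and $y$, which may be isolated.

\begin{definition}
The \emph{class} $[\net]$ of a labelled network is the function sending an environment $\graf$ to $J(\graf\cup\net)$, where the union identifies marked vertices with terminals. The class of a label is the class of a single edge carrying it.
\end{definition}

Classes lie in a vector space of functions with values in the field $\Q(q)((t))$. They are additive in direct sums of labels and invariant under equivalence. The union of an environment and a network with standard labels is again an environment. Therefore, a linear relation among classes remains valid after series or parallel composition with such a network.

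Let $\net$ be a labelled network. Choose a \emph{base} half-edge at each terminal and a mode $\mu$ on the other vertices. We obtain a label $\net^\mu$ by letting $\net^\mu(A)$ be the reduced complex in which the terminals in $A$ are full and the others vacant. Here, $a$ and $b$ act as the variables of the base half-edges.

\begin{lemma}\label{lem:substitution}
We have $[\net]=\sum_\mu q^{\mathrm{vac}(\mu)}(-1)^{\mathrm{occ}(\mu)}[\net^\mu]$.
\end{lemma}
\begin{proof}
At a terminal, rewrite the half-edges of $\net$ in terms of the base half-edge and the differences from it. The complex of $\graf\cup\net$ is then obtained from the complex of $\graf$ with an edge labelled $\net^\mu$ by collapsing the mapping cylinder at each end of that edge. This is a quasi-isomorphism in every mode.
\end{proof}

Say that $X$ is \emph{null at $x$} if the maps $X(\varnothing)\to X(x)$ and $X(y)\to X(xy)$ admit compatible $R$-linear nullhomotopies, and similarly at $y$. A label is \emph{null} if it is equivalent to a direct sum of labels, each null at $x$ or at $y$.

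\begin{lemma}\label{lem:null}
A null label has class $0$.
\end{lemma}
\begin{proof}
If $X$ is null at $x$, then the map $C\to S$ of \eqref{eq:ses} at the vertex $x$ is nullhomotopic, whatever the mode at the other vertices. Thus, $\Img_x=0$, and the formula of Lemma \ref{lem:image} gives the claim.
\end{proof}

Our null labels will mostly be built from three complexes with a single terminal $x$:
\[T_0=\langle1\rangle,\qquad T_1=\langle g_x\rangle,\qquad T_2=\langle1,\xi_x\rangle,\quad\partial\xi_x=1.\]
Write $T_i\boxtimes T_j$ for the tensor product of $T_i$ at $x$ and $T_j$ at $y$. Unless $i=j=0$, its tensor product with $R$ or with $\F[e]$ is null. A label is also null if its two corners not containing $x$ vanish, and likewise for $y$.

For a labelled network, set $\varepsilon(\net)=\frac{1-t}{1+q}J(\net)$. Up to this factor, $\varepsilon(\net)$ is the value of $[\net]$ on the environment with no edges, so $\varepsilon$ is a linear function of the class. For an ordinary connected network, it is the core.

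\begin{lemma}\label{lem:epsilon}
The values of $\varepsilon$ on the standard labels are given by \eqref{eq:epsilon}. For standard labels $X$ and $Y$, we have
\[\varepsilon(X\bullet Y)=\varepsilon(X)\varepsilon(Y),\qquad[X\parallel O]=[X],\qquad[X\bullet O]=\varepsilon(X)[O].\]
\end{lemma}
\begin{proof}
For a single edge with a symmetric label $X$, the nine modes give
\[J=P_{xy}+2qP_x+q^2P_\varnothing-2P_{xy/x}-2qP_{x/\varnothing}+P_{\mathrm{top}}.\]
Here, $P_A=P(X(A))$, a slash denotes the mapping cone of a structure map, and $P_{\mathrm{top}}$ belongs to the total complex of the square. With $\gamma=1/(1-t)$, these series are as follows, and \eqref{eq:epsilon} results.
\[\begin{array}{c|cccccc}
&P_{xy}&P_x&P_\varnothing&P_{xy/x}&P_{x/\varnothing}&P_{\mathrm{top}}\\\hline
O&\gamma^2&\gamma^2&\gamma^2&0&0&0\\
I&\gamma&\gamma&\gamma&0&0&0\\
L&q\gamma&0&\gamma&q\gamma&q\gamma&0\\
M&\gamma&\gamma&0&0&\gamma&q\gamma\\
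\Lambda&0&\gamma&\gamma&q\gamma&0&q\gamma\\
K&\gamma^2&\gamma^2&t\gamma^2&0&\gamma&q\gamma
\end{array}\]

The first identity is Lemma \ref{lem:wedge}. For the others, call an ordinary edge ending in a leaf a \emph{stub} if the leaf is kept full and left out of the transform. A stub by itself has $J=(1+q)\gamma$, so, by Lemma \ref{lem:wedge}, attaching a stub at a non-isolated vertex does not change $J$. The label $O$ amounts to a stub at each terminal, which gives the second identity. Passing from $O$ to $X\bullet O$ replaces the stub at $x$ with a copy of $X$ carrying a stub at its far end. This multiplies $J$ by $J(X)/((1+q)\gamma)=\varepsilon(X)$, by Lemma \ref{lem:wedge} or, if $x$ is isolated in the environment, by multiplicativity under disjoint union.
\end{proof}

\section{Composition}\label{sec:composition}

In this section, we show that the classes of the standard labels compose according to \eqref{eq:series} and \eqref{eq:parallel}. We use the same letter for a label, its class, and, in the pure case, its complex of vector spaces.

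\subsection{Series composition}

Write $\equiv$ for congruence of classes modulo multiples of $O$. By Lemma \ref{lem:epsilon}, congruences may be composed in series with standard labels.

Let $D$ and $D'$ be standard pure labels, with variables $a$ and $b$, meeting at a vertex $z$. Let $D^0\subseteq D$ be spanned by the generators whose support omits $z$, and let $D^z=D/D^0$. As complexes with only the outer terminal, these are as follows.
\[\begin{array}{c|cccc}
&I&L&M&\Lambda\\\hline
D^0&T_0&T_2&T_1&T_0\\
D^z&0&qT_0&T_2&qT_1
\end{array}\]
Let $D\circ D'\subseteq D\otimes D'$ be spanned by the products in which $z$ is used at most once. It is a based complex with terminals $x$ and $y$. Set
\[Q=(D\circ D')/(D^0\boxtimes D'^0)=(D^z\boxtimes D'^0)\oplus(D^0\boxtimes D'^z).\]
When $z$ is full, the label of the composite is
\[Z=R\otimes\bigl(D\circ D'\oplus\eta\,(D^0\boxtimes D'^0)\bigr),\qquad\partial\eta=s,\]
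where $\eta$ is the difference of the two half-edges at $z$. When $z$ is vacant or occupied, the label is a sum of shifts of the labels $R\otimes T_i\boxtimes T_j$, each of which is $O$ or null. Lemma \ref{lem:substitution} therefore gives $D\bullet D'\equiv[Z]$.

\begin{lemma}\label{lem:split}
If neither summand of $Q$ is a shift of $T_0\boxtimes T_0$, then $D\bullet D'$ is congruent to the class of the pure label $D\circ D'$.
\end{lemma}
\begin{proof}
Let $Z'\subseteq Z$ be spanned by the multiples of $s$ and of $\eta$. Then $Z/Z'$ is the pure label $D\circ D'$, and the projection $Z'\to sR\otimes Q$ is an $R$-linear equivalence. By hypothesis, $R\otimes Q$ is null. It thus suffices to show that, in any environment and any mode, the connecting map from the homology with label $Z/Z'$ to the homology with label $Z'$ vanishes. This map is $R$-linear and $s$ annihilates its source, so it is enough to see that $s$ acts injectively on its target.

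By symmetry, consider the label $R\otimes T_i\boxtimes T_j$ with $i\neq0$. The variable $a$ enters the differential only through the half-edge $h$ of this edge at $x$. If $i=1$, the label always uses $x$, so $h$ never occurs. If $i=2$ and $x$ is vacant or occupied, the term of $\partial h$ involving $a$ is absent. If $i=2$ and $x$ is full, the same is true after dividing by the acyclic subcomplex in which $x$ is either unused or used by $\xi_x$. In every case, the homology has the form $\F[a]\otimes H$, with $b$ acting on $H$. Multiplication by $a-b$ is injective on such a module.
\end{proof}

\begin{lemma}\label{lem:K}
We have $L\bullet\Lambda\equiv qK$.
\end{lemma}
\begin{proof}
Here, $Z$ is freely generated over $R$ by $1,\ell_z,\ell_x,\lambda,\eta,\ell_x\lambda,\ell_x\eta$, where $\lambda$ is supported at $y$. Divide by the acyclic subcomplex generated by $1$ and $\ell_z$. The remaining differentials are $\partial(\ell_x\lambda)=\lambda-\ell_x$ and $\partial(\ell_x\eta)=\eta-s\ell_x$. Each corner has homology only in degree $1$, the lowest degree present. Identifying $\eta$ with $s$, and $\ell_x$ and $\lambda$ with $1$, we obtain
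\[Z\simeq q\,(sR,\;R,\;sR\oplus R,\;R).\]
The first corner maps into the first summand of the third, and the third maps to the fourth by addition.

This square maps onto $K$, with kernel concentrated in the corner $y$ and hence null. For a section, take the identity on the other three corners and the inclusion $R=sR\oplus\F[a]\to sR\oplus R$ on the corner $y$. This inclusion commutes with $a$, so the section is a map of labels. Hence $[Z]=qK$.
\end{proof}

\begin{proposition}\label{prop:series}
The classes of the standard labels satisfy \eqref{eq:series}.
\end{proposition}
\begin{proof}
We first work modulo $O$. Lemma \ref{lem:split} applies to every pair of pure standard labels except $(L,I)$, $(L,\Lambda)$, and their reverses. By inspection,
\[I\circ I=I,\qquad I\circ\Lambda=T_0\boxtimes T_2,\qquad\Lambda\circ\Lambda=L.\]
The augmentation $m_x,m_z\mapsto1$, $m_{xz}\mapsto0$ gives an equivalence $M\circ D'\to D'$. An equivalence $q\Lambda\to L\circ L$ is given by
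\[1\mapsto\ell_z-\ell_z',\qquad\lambda_{xy}\mapsto\ell_x\ell_y'-\ell_x\ell_z'-\ell_z\ell_y'.\]
Indeed, the corner $xy$ of $L\circ L$ is acyclic, and the homology of each other corner is spanned by $\ell_z-\ell_z'$. Together with Lemma \ref{lem:K} and reversal of terminals, we obtain
\begin{gather*}
I\bullet I\equiv I,\qquad I\bullet\Lambda\equiv0,\qquad M\bullet D'\equiv D',\\
\Lambda\bullet\Lambda\equiv L,\qquad L\bullet L\equiv q\Lambda,\qquad L\bullet\Lambda\equiv\Lambda\bullet L\equiv qK.
\end{gather*}
Series composition of networks is associative, so these congruences imply the rest:
\begin{align*}
I\bullet L&\equiv I\bullet\Lambda\bullet\Lambda\equiv0,&qI\bullet K&\equiv I\bullet L\bullet\Lambda\equiv0,\\
qL\bullet K&\equiv L\bullet L\bullet\Lambda\equiv qL,&q\Lambda\bullet K&\equiv\Lambda\bullet\Lambda\bullet L\equiv q\Lambda,\\
qM\bullet K&\equiv M\bullet L\bullet\Lambda\equiv qK,&qK\bullet K&\equiv L\bullet\Lambda\bullet K\equiv qK.
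\end{align*}
Since $\varepsilon(O)\neq0$, the coefficient of $O$ in each product is determined by the identity $\varepsilon(X\bullet Y)=\varepsilon(X)\varepsilon(Y)$. Substituting \eqref{eq:epsilon} gives the coefficients in \eqref{eq:series}.
\end{proof}

\subsection{Parallel composition}

Given labels $X$ and $Y$, let $(X*Y)(A)$ be the homotopy colimit of $X(A_1)\otimes Y(A_2)$ over pairs of disjoint subsets of $A$. For based labels, $X*Y$ is spanned by the products of generators with disjoint supports. Taking the product with a based complex preserves $R$-linear equivalences and labels that are null at a terminal.

Let $a,b$ be the variables of the label carrying the base half-edges, and let $a',b'$ be those of the other. Unwinding the definitions, the label of $X\parallel Y$ is obtained from $X*Y$ by adjoining generators $\eta_x$ and $\eta_y$, supported at $x$ and $y$, with
\[\partial\eta_x=z_a:=a'-a,\qquad\partial\eta_y=z_b:=b'-b.\]

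\begin{lemma}\label{lem:pure parallel}
The entries of \eqref{eq:parallel} not involving $K$ hold.
\end{lemma}
\begin{proof}
For pure labels, $z_a=z_b$. Graded by total degree in $z_a$, $\eta_x$, and $\eta_y$, the complex $\F[z_a]\otimes\langle1,\eta_x,\eta_y,\eta_x\eta_y\rangle$ is
\[I\oplus tL\oplus\bigoplus_{j\geq2}t^j\,T_2\boxtimes T_2.\]
Thus, $D\parallel D'$ has the class of $D*D'*(I\oplus tL)$. The unit for $*$ is $I$, and we claim that, up to null summands,
\begin{equation}\label{eq:star}
L*L=qM,\quad L*M=M*M=0,\quad\Lambda*L=L,\quad\Lambda*M=M,\quad\Lambda*\Lambda=\Lambda.
\end{equation}

The complex $L*L$ is the sum of $\langle1,\ell_x,\ell_y',\ell_x\ell_y'\rangle\cong T_2\boxtimes T_2$ and
\[\langle\ell_x'-\ell_x,\;\ell_y-\ell_y',\;\ell_x'\ell_y-\ell_x\ell_y'\rangle\cong qM.\]
The complex $L*M$ is the sum of $\langle m_x,\ell_ym_x\rangle$, $\langle m_y,\ell_xm_y\rangle$, and the span of one cycle with support $\{x,y\}$, all of which are null. Every generator of $M*M$ has support $\{x,y\}$. Since $M$ has no generator with empty support, $\Lambda*M=M$. Finally, $\Lambda*L$ and $\Lambda*\Lambda$ are the sums of their second factors with the spans of the cycles $\lambda_{xy}-\ell_x$ and $\lambda_{xy}-\lambda_{xy}'$, respectively, each of which occurs only in the corner $xy$. This proves \eqref{eq:star}, and the entries follow by multiplying out.
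\end{proof}

The entries involving $K$ require one more splitting. Let $\bR$ be the polynomial ring in the variables of the two labels, let $R_0$ be the subring generated by $a$ and $b$, and let $\fz=(z_a,z_b)$. Given graded $\bR$-modules $\fc\subseteq\fa$, write $N(\fc,\fa)$ for the result of adjoining $\eta_x$ and $\eta_y$ to the square $(\fc,\fa,\fa,\fa)$. Its corners are
\[\fc,\qquad[\fc\eta_x\to\fa],\qquad[\fc\eta_y\to\fa],\qquad[\fc\eta_x\eta_y\to\fa\eta_x\oplus\fa\eta_y\to\fa].\]

\begin{lemma}\label{lem:section}
Let $\fc\subseteq\fb\subseteq\fa$, with $\fa/\fb$ free over $R_0$ and $\fb\cap\fz\fa=\fz\fb$. Suppose that $\fa\to\fa/\fb$ has a homogeneous $R_0$-linear section $\sigma$ carrying $\fz(\fa/\fb)$ into $\fz\fa$. Then
\[N(\fc,\fa)\cong N(\fc,\fb)\oplus N(0,\fa/\fb).\]
\end{lemma}
\begin{proof}
We construct a section of $N(\fc,\fa)\to N(0,\fa/\fb)$. In degree $0$, use $\sigma$ on each corner. The only other chains of $N(0,\fa/\fb)$ lie in degree $1$ of the corner $xy$. Let $\zeta$ be an $R_0$-basis element there, with lift $\tilde\zeta$. Then $\partial\tilde\zeta-\sigma\partial\zeta$ lies in $\fb\cap\fz\fa=\fz\fb$, so it is the boundary of an element of $\fb\eta_x\oplus\fb\eta_y$. Subtracting this element from $\tilde\zeta$ gives the value of the section on $\zeta$.
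\end{proof}

\begin{proposition}\label{prop:parallel}
The classes of the standard labels satisfy \eqref{eq:parallel}.
\end{proposition}
\begin{proof}
Write $s'=a'-b'=s+z_a-z_b$. We first treat $I\parallel K$, with base half-edges on $I$. Here, $R_0=\F[e]$, $s'=z_a-z_b$, and the label is $N(s'\bR,\bR)$. It is graded by total degree $j$ in $z_a,z_b,\eta_x,\eta_y$, and we suppress the factor $\F[e]$.

For $j=0$, we have $(0,\F,\F,\F)\simeq M$. For $j=1$, the corner $xy$ is acyclic, and the other corners are $\langle s'\rangle$, $\langle z_a,z_b\rangle$, and $\langle z_a,z_b\rangle$. This is the sum of $t\Lambda$ and two null labels.

In each degree $j\geq2$, we have $\fz\bR=\bR$ and $\fz s'\bR=s'\bR$, so the proof of Lemma \ref{lem:section} applies in that degree, with $\fa=\bR$ and $\fb=\fc=s'\bR$. The summand $N(s'\bR,s'\bR)$ contributes a shift of the part of $N(\bR,\bR)$ of degree $j-1>0$. This is a sum of complexes $T_i\boxtimes T_l$ in which at least one factor is $T_2$, so it is null. The summand $N(0,\bR/s')$ contributes the part of $I\parallel M$ of degree $j$, which is the null label $t^jM*(T_2\boxtimes T_2)$.

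Thus, $I\parallel K$ is $M\oplus t\Lambda$ up to null summands, through $R$-linear maps. For pure $D$, the label of $D\parallel K$ is $D*(I\parallel K)$. By \eqref{eq:star}, we obtain the first four entries of the last column.

It remains to treat $K\parallel K$. Now $\bR=R[z_a,z_b]$. Set $\fa=(s,s')$. Since $s\bR\cap s'\bR=ss'\bR$, the homotopy pushout of $s\bR\leftarrow ss'\bR\to s'\bR$ is $\fa$. Forming the homotopy colimit one terminal at a time gives
\[K*K\simeq(ss'\bR,\;\fa,\;\fa,\;\bR\oplus_{\fa}\bR).\]
The other corners map into the copy of $\fa$ inside the last, as do the boundaries of the multiples of $\eta_x$ and $\eta_y$. No linearity is required of a map of labels on the last corner, so any graded vector space complement of $\fa$ splits off as a null summand. Hence $K\parallel K$ has the class of $N(ss'\bR,\fa)$.

We apply Lemma \ref{lem:section} with $\fb=s'\bR$. Since $\fz$ is prime and does not contain $s'$, we have $\fb\cap\fz\fa=\fz\fb$. The module $\fa/\fb\cong s\cdot\bR/s'$ has $R$-basis $sz_a^j$ for $j\geq0$. Define
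\[\sigma(s)=s-s'=z_b-z_a,\qquad\sigma(sz_a^j)=sz_a^j\quad(j\geq1).\]
Since $z_b\equiv z_a+s$ modulo $s'$, the submodule $\fz(\fa/\fb)$ is spanned over $R$ by $s\cdot s$ and the $sz_a^j$ with $j\geq1$. The section $\sigma$ carries each of these into $\fz\fa$, as required. The two resulting summands are
\[N(ss'\bR,s'\bR)\cong t\,(K\parallel O),\qquad N(0,\fa/\fb)\simeq t\,(O\parallel M).\]
By Lemma \ref{lem:epsilon}, their classes are $tK$ and $tM$.
\end{proof}

\subsection{Conclusion}

We now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:sp}]
An ordinary edge has class $I$. By Lemma \ref{lem:epsilon}, Propositions \ref{prop:series} and \ref{prop:parallel}, and induction on the number of edges, the class of $\blk$ is the combination of standard classes given by $\langle\blk\rangle$. Applying $\varepsilon$ yields $c(\blk)=\varepsilon\langle\blk\rangle$, which is independent of $\F$.

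If $\graf$ has no $\mathsf{K}_4$ minor, then neither does any block of any $\graf-W$. By Duffin's theorem, each such block is a self-loop or is of the form just considered. Theorem \ref{thm:blocks} now shows that $P(\graf)$ is independent of $\F$. The groups $H_i(B_k(\graf);\Z)$ are finitely generated, so they are free by the universal coefficient theorem.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

In this section, we illustrate the formulas and prove Theorem \ref{thm:sharp}.

\subsection{Some calculations}

\begin{example}
The theta graph $\mathsf{\Theta}_m$ is the parallel composite of $m$ edges, so
\[\langle\mathsf{\Theta}_m\rangle=I+(m-1)tL+\tbinom{m-1}{2}qt^2M,\qquad c(\mathsf{\Theta}_m)=1+q-(m-1)qt+\tbinom{m-1}{2}qt^2.\]
For $m=4$, the coefficient of $q^2$ in Theorem \ref{thm:blocks} is $(t^3+6t^4-3t^5)/(1-t)^4$. Its first term is the theta class of \cite{AK}.
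\end{example}

\begin{example}
A double edge has vector $X=I+tL$, and $X\bullet X=I+q(1-t)(1-2t)O+qt^2\Lambda$. The triangle with all edges doubled therefore has core
\[\varepsilon\bigl((X\bullet X)\parallel X\bigr)=1+q(2-5t+3t^2)+q^2(1-t)^4.\]
Its Betti numbers in degrees $2$ and $3$ have generating functions
\[\frac{8t^3+9t^4-6t^5+t^6}{(1-t)^3}\qquad\text{and}\qquad\frac{t^6(3-t)^3}{(1-t)^6}.\]
\end{example}

\begin{example}
Let $\graf$ be $\mathsf{K}_4$ with two disjoint edges doubled. By Corollary \ref{cor:second}, the generating function in degree $2$ differs from
\[(3t-1)^2\left(\frac{2}{(1-t)^3}+\frac{4}{(1-t)^2}\right)\]
by a function with at most a simple pole at $t=1$. This agrees with the series $(t^2+16t^3+4t^4-20t^5+7t^6)/(1-t)^3$ computed by machine in \cite{DC}.
\end{example}

\subsection{Necklaces}

We now work over $\Z$. Let $\mathsf{D}$ be the graph with vertices $x,y,u,v$, an edge from each of $x$ and $y$ to each of $u$ and $v$, two edges $e_1$ and $e_2$ from $u$ to $v$, and further edges $a$ and $b$ joining $x$ and $y$ to two new leaves. Its reduced complex is $\Z[b]\otimes C$, where $C$ is a complex over the ring generated by differences of edges. Set $H=H_*(C)$ and $s=a-b$. Since $\mathsf{D}$ has no $\mathsf{K}_4$ minor, $H$ is torsion-free by Theorem \ref{thm:sp}.

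\begin{lemma}\label{lem:jordan}
The graded $\Z[s]$-module $H$ has a direct summand $\Z[s]/s^2$ generated in degree $1$ and weight $1$.
\end{lemma}
\begin{proof}
Let $u_0$ and $v_0$ be the differences of the half-edges of $e_1$ and $e_2$ at $u$ and at $v$, respectively. Then $\beta=u_0-v_0$ is a cycle. Let $f$ and $f'$ be the edges $xu$ and $yu$, and let $u_1$ be the difference of their half-edges at $u$.

If a cycle involves no half-edge at a given vertex, then all edges at that vertex act alike on its homology class. Hence $s[\beta]=(f-f')[\beta]$. Adding $\partial(u_1v_0)$, we see that this class is represented by $(f-f')u_0-(e_1-e_2)u_1$, which involves only half-edges at $u$. The path through $x$, $v$, and $y$ joins $a$ to $b$ and avoids $u$, so $s^2[\beta]=0$.

For a linear form $g$ in the edges, let $\rho_1(g)$ be the coefficient of $e_1$, and let $\rho_2(g)$ be the sum of the coefficients of the three edges at $x$. For a difference $w$ of half-edges at a vertex, set
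\[\varphi(gw)=\begin{cases}\rho_2(g)\rho_1(\partial w)&\text{if $w$ is at $u$,}\\ \rho_1(g)\rho_2(\partial w)&\text{if $w$ is at $v$,}\\0&\text{if $w$ is at $x$ or $y$.}\end{cases}\]
This defines a functional on the chains of $C$ of degree $1$ and weight $2$. It vanishes on each boundary $\partial(ww')=(\partial w)w'-(\partial w')w$. Indeed, if $w$ is at $u$ and $w'$ is at $v$, the two terms cancel, and if $w'$ is at $x$ or $y$, then $\rho_1(\partial w')=\rho_2(\partial w')=0$. Moreover, $\varphi(s\beta)=1$.

Define $H\to\Z[s]/s^2$ by $\zeta\mapsto\varphi(s\zeta)$ in bidegree $(1,1)$, by $\zeta\mapsto\varphi(\zeta)s$ in bidegree $(1,2)$, and by zero elsewhere. This map is $\Z[s]$-linear and sends $[\beta]$ to $1$, so it splits the submodule generated by $[\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n=2j-1$. Form $\graf$ from $n$ copies of $\mathsf{D}$ in a cycle by merging the edge $b$ of each copy with the edge $a$ of the next. This graph is planar. It is obtained from a cycle of length $2n$ by taking $2$-sums with $\mathsf{K}_4$ along alternate edges and then with $\mathsf{\Theta}_3$ along the edges $uv$. A cycle is a $2$-sum of triangles, and the triangle and $\mathsf{\Theta}_3$ are minors of $\mathsf{K}_4$.

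Cut one of the linking edges by exploding a bivalent vertex. The resulting chain has reduced complex $\Z[b]\otimes C^{\otimes n}$, and hence homology $\Z[b]\otimes H^{\otimes n}$. The difference of its two end edges acts as $\theta=s_1+\cdots+s_n$. By the explosion sequence, the cokernel of $\theta$ embeds in $H_*(B(\graf);\Z)$. By Lemma \ref{lem:jordan}, this cokernel contains a copy of
\[\Z[s_1,\ldots,s_n]/(s_1^2,\ldots,s_n^2,\theta),\]
lying in degree $n$ and generated in weight $n$.

Let $\sigma_l$ be the $l$th elementary symmetric polynomial in the $s_i$. Modulo squares, we have $\theta\sigma_{j-1}=j\sigma_j$. Multiplication by $\theta$ from polynomial degree $j-1$ to degree $j$ is the inclusion matrix of $(j-1)$-subsets in $j$-subsets of an $n$-set, which is injective over $\Q$ for $n\geq2j-1$ \cite{Gottlieb}. Thus, $m\sigma_j=\theta g$ forces $g=(m/j)\sigma_{j-1}$, and so $j$ divides $m$. It follows that $\sigma_j$ gives an element of order exactly $j$ in $H_n(B_{n+j}(\graf);\Z)$.

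A class closed under minors and $2$-sums that contains $\mathsf{K}_4$ contains all of these graphs. If it omits $\mathsf{K}_4$, then Theorem \ref{thm:sp} applies to each of its members.
\end{proof}

\begin{thebibliography}{ADK22}

\bibitem[An26]{An} B.~H. An, \emph{Torsion of every finite order in the homology of graph braid groups}, arXiv:2610.04305.

\bibitem[ADK19]{ADK19} B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Subdivisional spaces and graph braid groups}, Doc. Math. \textbf{24} (2019), 1513--1583.

\bibitem[ADK20]{ADK20} B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Edge stabilization in the homology of graph braid groups}, Geom. Topol. \textbf{24} (2020), 421--469.

\bibitem[ADK22]{ADK22} B.~H. An, G.~C. Drummond-Cole, and B.~Knudsen, \emph{Asymptotic homology of graph braid groups}, Geom. Topol. \textbf{26} (2022); arXiv:2005.08286.

\bibitem[AKi25]{AnKim} B.~H. An and J.~S. Kim, \emph{Hilbert polynomials of configuration spaces over graphs of circumference at most 1}, arXiv:2505.24416.

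\bibitem[AKn22]{AK} B.~H. An and B.~Knudsen, \emph{On the second homology of planar graph braid groups}, J. Topol. \textbf{15} (2022); arXiv:2008.10371.

\bibitem[Bry71]{Bry} T.~H. Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans. Amer. Math. Soc. \textbf{154} (1971), 1--22.

\bibitem[DC19]{DC} G.~C. Drummond-Cole, \emph{Betti numbers of unordered configuration spaces of small graphs}, arXiv:1906.00692.

\bibitem[Duf65]{Duffin} R.~J. Duffin, \emph{Topology of series-parallel networks}, J. Math. Anal. Appl. \textbf{10} (1965), 303--318.

\bibitem[Gal01]{Gal} \'S.~R. Gal, \emph{Euler characteristic of the configuration space of a complex}, Colloq. Math. \textbf{89} (2001), 61--67.

\bibitem[Got66]{Gottlieb} D.~H. Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1233--1237.

\bibitem[KP12]{KP} K.~H. Ko and H.~W. Park, \emph{Characteristics of graph braid groups}, Discrete Comput. Geom. \textbf{48} (2012), 915--963.

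\bibitem[MS19]{MS} T.~Maci\k{a}\.zek and A.~Sawicki, \emph{Non-abelian quantum statistics on graphs}, Comm. Math. Phys. \textbf{371} (2019), 921--973.

\bibitem[Ram18]{Ramos} E.~Ramos, \emph{Stability phenomena in the homology of tree braid groups}, Algebr. Geom. Topol. \textbf{18} (2018), 2305--2337.

\bibitem[\'Swi01]{Sw} J.~\'Swi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. \textbf{89} (2001), 69--79.

\end{thebibliography}

\end{document}
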